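# Kinks under Rapidly Varying Perturbations of Arbitrary Shape: Sharp Error Bounds and the Least Stabilizing Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sine-Gordon equation on the infinite line is analysed for a strong, rapidly varying parametric force of arbitrary shape. The error of the averaged (double sine-Gordon) equation in the energy norm is bounded from above and below by one oscillatory integral of the force. Without damping, the best accuracy attainable uniformly over data of bounded energy is of order $\omega^{-1/2}$, where $\omega$ is the characteristic frequency. We then determine how much damping $\gamma$ is needed for the averaged kink to persist for all time. Two sum rules show that every rapid periodic force requires $\gamma\gtrsim\omega^{-1}$. Conversely, an explicit frequency-swept force produces an exact, exponentially stable kink within $O(\omega^{-1})$ of the averaged one as soon as $\gamma\ge\Gamma/\omega$, with $\Gamma$ a constant. The least stabilizing damping is therefore of exact order $\omega^{-1}$, whereas a single harmonic requires damping of order one.

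## I. INTRODUCTION

A fast vibration can reshape the potential felt by a slow motion, the inverted pendulum being the classical example [1]. Kivshar, Grønbech-Jensen and Parmentier [2] developed an expansion in $\omega^{-1}$ for this effect in the sine-Gordon (SG) model. For a parametric force of amplitude $\epsilon=\Delta\omega$ they obtained the double SG equation and studied its kinks. Related effective equations have been derived by normal forms [3], by classical averaging [4], and from an effective action [5].

These derivations are formal, and in a continuum they meet a real obstruction. Waves with wave number near $\omega/2$ are in parametric resonance with the force and grow at the rate $(\Delta-\gamma)/2+o(1)$ [1]. This rate does not decrease with $\omega$, and the resonance is invisible at every order of the expansion. The usual remedy is a finite length or a short-wave cutoff [2,6,7]. The closest rigorous results we know are exponential averaging for Gevrey-regular solutions [8] and reducibility of a fast-driven linear Klein-Gordon equation on an interval [9]. They do not give stable kinks on the line. In plasma physics it has long been known that detuning, bandwidth or a chirp of the pump weakens parametric instabilities [10], and multi-tone forces have been used for this purpose in optical lattices [11].

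Here we extend the parametric result of Ref. [2] to forces of any shape and determine its range of validity. Theorem 1 gives two-sided error bounds for arbitrarily large finite-energy data. Theorems 2 and 3 show that the least damping at which the averaged kink survives for all time is of order $\omega^{-1}$. This is the scaling which Ref. [2] calls typical of Josephson junctions. We consider only the parametric force, without dc bias.

Section II treats forces of arbitrary shape. Section III derives the lower bound on the damping. Section IV constructs the stable kink, and Sec. V summarizes the results.

## II. PARAMETRIC FORCE OF ARBITRARY SHAPE

### A. Renormalized equation

We consider

$$\phi_{tt}-\phi_{xx}+\gamma\phi_t+\sin\phi=\dot b(t)\sin\phi,\qquad x\in\mathbb R, \tag{1}$$

where $b$ is Lipschitz and $|b|\le\Delta$. The force of Ref. [2] corresponds to $b=\Delta\sin\omega t$. As in Refs. [3,4], we introduce $p=\phi_t-b\sin\phi$. For any $\beta\in(0,\Delta^2]$, the pair $Y=(\phi,p)$ satisfies

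$$\dot Y=F(t,Y)=F_0(Y)+b\,G(Y)+(b^2-\beta)N(Y), \tag{2}$$

where $W=1-\cos\phi+\frac\beta2\sin^2\phi$ and

$$F_0=(p,\ \phi_{xx}-\gamma p-W'(\phi)),\quad G=(\sin\phi,\ -p\cos\phi-\gamma\sin\phi),\quad N=(0,\ -\sin\phi\cos\phi).$$

Keeping only $F_0$ gives, for $\bar Y=(\Phi,\Phi_t)$, the double SG equation

$$\Phi_{tt}-\Phi_{xx}+\gamma\Phi_t+(1+\beta\cos\Phi)\sin\Phi=0. \tag{3}$$

For $\beta=\Delta^2/2$ this is the averaged equation of Ref. [2].

We write $\|\cdot\|$ for the norm of $\mathcal H=H^1\times L^2$, $\langle f,g\rangle=\int f\bar g\,dx$, and $\langle f\rangle$ for a time average. Fix $t_1,R_0>0$. For $s=0,1$, let $\mathcal E_s$ be the supremum of $\|Y(t)-\bar Y(t)\|$ over $0\le t\le t_1$ and over all common initial data with

$$\|\sin\phi\|_2+\|\phi_x\|_{H^s}+\|p\|_{H^s}\le R_0. \tag{4}$$

This class includes multi-kink states and $\pi$-kinks. With suprema over $0\le t\le t_1$ and $k\in\mathbb R$, put

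$$\mu_s=\sup\,(1+|k|)^{-s}\Big|\int_0^t b\,e^{ik\tau}d\tau\Big|,\qquad \sigma=\sup\Big|\int_0^t(b^2-\beta)\,d\tau\Big|,\qquad a=\sup\Big|\int_0^t b\,d\tau\Big|.$$

A force is rapid when $a+\sigma$ is small.

**Theorem 1.** *There is $C=C(t_1,\Delta,R_0)$ such that $\mathcal E_s\le C(\mu_s+\sigma)$ for $0\le\gamma\le1$ and $s=0,1$. If $\gamma=0$, then also $\mu_0\le C(\mathcal E_0+\sigma+a)$.*

### B. Upper bound

The energy estimate for Eq. (3) and Gronwall's inequality bound the left side of (4), evaluated on $\bar Y$, throughout $[0,t_1]$. Let $A_0(u,q)=(q,u_{xx}-u)$, which generates a unitary group on $\mathcal H$. Since $H^1\subset L^\infty$, every $U\in\mathcal H$ satisfies

$$\|F(t,\bar Y+U)-F(t,\bar Y)-A_0U\|\le C\|U\|. \tag{5}$$

By the Duhamel formula and Gronwall's inequality, it suffices to estimate

$$\int_0^te^{-\tau A_0}\big[b\,G(\bar Y)+(b^2-\beta)N(\bar Y)\big]d\tau .$$

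Put $v=\sin\Phi$, $V=(v,v_t)$ and $J=\mathrm{diag}(1,-1)$, so that $G(\bar Y)=JV-\gamma(0,v)$. For $g=\sin\Phi$ or $g=\sin\Phi\cos\Phi$, the derivative

$$\partial_\tau\big[e^{-\tau A_0}(0,g)\big]=e^{-\tau A_0}(-g,g_t)$$

is bounded in $\mathcal H$. Integration by parts therefore bounds all terms except $bJV$ by $C(\sigma+a)$, and $a\le\mu_s$.

For the remaining term, let $r_\pm=\Phi_t\mp\Phi_x$ and $g_0=-\gamma\Phi_t-W'(\Phi)$. Then $(\partial_t\pm\partial_x)r_\pm=g_0$ and

$$\dot V=A_0V+(0,g_1),\qquad g_1=v+g_0\cos\Phi-v\,r_+r_- .$$

The function $g_1$ is bounded in $L^1([0,t_1];H^s)$. For $s=1$ this holds because $H^1$ is an algebra. For $s=0$ we use the standard null-form identity

$$\iint|f(x-t)g(x+t)|^2dx\,dt=\tfrac12\|f\|_2^2\|g\|_2^2 .$$

Together with Duhamel's formula for $r_\pm$, it bounds $r_+r_-$ in $L^2_{t,x}$.

Since $JA_0=-A_0J$, Duhamel's formula for $V$ gives

$$\int_0^tb\,e^{-\tau A_0}JV\,d\tau=J\Big[B_{0,t}V(0)+\int_0^tB_{\tau,t}\,e^{-\tau A_0}(0,g_1)\,d\tau\Big],\qquad B_{\tau,t}=\int_\tau^tb(\tau')e^{2\tau'A_0}d\tau'.$$

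In Fourier variables $A_0$ has eigenvalues $\pm i\sqrt{1+k^2}$. Hence $B_{\tau,t}$ maps $H^{1+s}\times H^s$ to $\mathcal H$ with norm at most $C\mu_s$. This proves the upper bound.

### C. Lower bound and examples

Let $\gamma=0$. The linearization of Eq. (2) at $\phi=0$ has, at wave number $k$, the coefficient matrix

$$A_k+bJ+(b^2-\beta)P,\qquad A_k=\begin{pmatrix}0&1\\-\Omega^2&0\end{pmatrix},\quad P=\begin{pmatrix}0&0\\-1&0\end{pmatrix}, \tag{6}$$

where $\Omega^2=k^2+1+\beta$. Denote its propagator by $\Pi_k(t)$, and use the norm $[(1+k^2)|u|^2+|q|^2]^{1/2}$.

Take real data of norm $R_0/2$ whose Fourier support shrinks to $\{\pm k\}$. The corresponding linear solutions tend to zero in $L^\infty$. They therefore solve Eqs. (2) and (3), respectively, with residuals tending to zero in $\mathcal H$. The Lipschitz estimate (5), applied about these solutions, yields $\|\Pi_k(t)-e^{tA_k}\|\le2\mathcal E_0/R_0$.

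Inserting this in the Duhamel formula for $\Pi_k$ gives

$$\Big\|\int_0^te^{-\tau A_k}\big[bJ+(b^2-\beta)P\big]e^{\tau A_k}d\tau\Big\|\le C\mathcal E_0 .$$

Since $[P,A_k]=J$, integration by parts bounds the term containing $P$ by $C\sigma$. The other term equals $\int_0^tb\,e^{-2\tau A_k}d\tau\,J$. Thus

$$\Big|\int_0^tb\,e^{\pm2i\Omega\tau}d\tau\Big|\le C(\mathcal E_0+\sigma)\quad\text{for all }\Omega\ge\sqrt{1+\beta}.$$

For smaller $\Omega$, integration by parts gives the bound $Ca$. ∎

Thus, for undamped rapid forces, Eq. (3) is valid uniformly over data of bounded energy *if and only if* $\mu_0\to0$. There are three immediate consequences.

1. For $b=\Delta\sin\omega t$ and $\beta=\Delta^2/2$ we have $\mu_1+\sigma=O(\omega^{-1})$. The equation of Ref. [2] is therefore justified for data with one extra derivative. It is not uniformly valid in the energy space, because $\mu_0$ stays of order one.

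2. For $b=\Delta\sin[\omega(t+t^2/2)]$ and the same $\beta$, van der Corput's lemma gives $\mu_0=O(\omega^{-1/2})$ and $a+\sigma=O(\omega^{-1})$. Hence $\mathcal E_0=O(\omega^{-1/2})$.

3. At $\gamma=0$, no force with $|\dot b|\le C\omega$ and $a+\sigma=O(\omega^{-1})$ does better. Indeed, $\hat b(k)=\int_0^{t_1}be^{ikt}dt$ satisfies $\int|\hat b|^2dk\ge2\pi(\beta t_1-\sigma)$. Integration by parts gives $\int_{|k|>k_1}|\hat b|^2dk\le C(k_1^{-1}+\omega^2k_1^{-2})$. Taking $k_1$ to be a large multiple of $\omega$, we find that $\mu_0$, and hence $\mathcal E_0$, is at least a positive multiple of $\omega^{-1/2}$ for large $\omega$.

## III. PERIODIC FORCE: A LOWER BOUND ON THE DAMPING

We now ask what is necessary for stability at all times.

**Theorem 2.** *Let $b_n$ be Lipschitz periodic functions, with arbitrary periods, such that $|b_n|\le\Delta$, $\beta_n=\langle b_n^2\rangle\to\beta>0$, and*

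$$\sup_t\Big(\Big|\int_0^tb_n\Big|+\Big|\int_0^t(b_n^2-\beta_n)\Big|\Big)\to0 .$$

*Define the rms frequency by $\omega_n^2=\langle\dot b_n^2\rangle/\beta_n$. Suppose that, at damping $\gamma_n\ge0$, no Fourier mode of the linearization of Eq. (1) at $\phi=0$ grows exponentially. Then*

$$\liminf\gamma_n\omega_n\ge\pi\beta/\sqrt3 .$$

We drop the index $n$. The substitution $\phi=e^{-\gamma t/2}\psi(t)e^{ikx}$ in the linearized equation gives Hill's equation

$$-\ddot\psi+\dot b\,\psi=\lambda\psi,\qquad\lambda=k^2+1-\gamma^2/4 .$$

Let $\lambda_0$ be the bottom of its spectrum, and let $\ell(z)\ge0$ be its Lyapunov exponent at $\lambda=\lambda_0+z^2$. The stability hypothesis implies

$$\ell(z)\le\gamma/2\quad\text{for }z\ge z_0=\sqrt{1-\lambda_0}. \tag{7}$$

### A. Sum rules

We need two known trace formulas [12], whose short derivation we include. Put $V=\dot b-\lambda_0$. The function $\ell$ is positive and harmonic for $\operatorname{Im}z>0$. It is continuous up to the real axis and even there. Its Poisson representation is therefore

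$$\ell(iy)=\alpha y+\frac{2y}\pi\int_0^\infty\frac{\ell(z)\,dz}{z^2+y^2}.$$

On the other hand, for large $y$ we have $\ell(iy)=y+\langle\chi\rangle$, where $\chi$ is the small periodic solution of $\dot\chi+2y\chi+\chi^2=V$. This solution is obtained by contraction from $\chi=(\partial_t+2y)^{-1}(V-\chi^2)$, which also shows that $2y\chi\to V$ in mean square as $y\to\infty$. Averaging the equation for $\chi$ gives

$$y\langle\chi\rangle=\tfrac12\langle V\rangle-\frac{\langle V^2\rangle+o(1)}{8y^2}.$$

Hence $\alpha=1$, and two applications of monotone convergence give

$$\int_0^\infty\ell\,dz=-\frac\pi4\lambda_0,\qquad\int_0^\infty z^2\ell\,dz=\frac\pi{16}\big(\langle\dot b^2\rangle+\lambda_0^2\big). \tag{8}$$

### B. The high-frequency limit

First, $\lambda_0\to-\beta$. Indeed, $\lambda_0$ is the minimum of

$$\big\langle(\dot\psi-b\psi)^2-b^2\psi^2\big\rangle/\langle\psi^2\rangle$$

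over real periodic $\psi$. The choice $\psi=\exp\int_0^tb=1+o(1)$ gives $\lambda_0\le-\beta+o(1)$. Conversely, let $\sigma_n=\sup_t|\int_0^t(b^2-\beta_n)|$. Integration by parts gives

$$\big|\langle(b^2-\beta_n)\psi^2\rangle\big|\le\langle(\dot\psi-b\psi)^2\rangle+(\sigma_n^2+2\sigma_n\Delta)\langle\psi^2\rangle ,$$

so that $\lambda_0\ge-\beta-o(1)$.

Second, $\ell\to0$ uniformly on $[0,z_0]$. The pair $(\psi,\dot\psi-b\psi)$ obeys the system (6), with $\beta_n$ in place of $\beta$ and $\Omega^2=\lambda+\beta_n$. The near-identity substitution with matrix

$$I+J\int_0^tb+P\int_0^t(b^2-\beta_n)$$

reduces its coefficient matrix to the constant part plus $o(1)$, uniformly in $t$ and $\lambda\in[\lambda_0,1]$. The eigenvalues of the constant part have real part $o(1)$, and Gronwall's inequality proves the claim.

It follows from (8) that $I_0=\int_{z_0}^\infty\ell\,dz\to\pi\beta/4$. Among functions on $z\ge0$ with values in $[0,\gamma/2]$ and integral $I_0$, the second moment is least for the function equal to $\gamma/2$ on $[0,2I_0/\gamma]$. By (7) and (8),

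$$\frac\pi{16}\big(\beta_n\omega_n^2+\lambda_0^2\big)\ge\frac{4I_0^3}{3\gamma^2}.$$

Finally, $\omega_n\to\infty$, because $\beta_n=-\langle\dot b\int_0^tb\rangle=o(\omega_n)$. The theorem follows. ∎

The first sum rule says that the total parametric gain is fixed by the renormalization $\beta$ of the potential. The gain can be spread over wave numbers but cannot be removed.

The bound applies equally to kinks. A wave packet placed far from a periodic kink evolves, for any prescribed time, arbitrarily nearly as it would on $\phi=0$. Exponential growth at $\phi=0$ is therefore inherited by the linearization about the kink.

## IV. KINKS DRIVEN BY A FREQUENCY-SWEPT FORCE

We now attain the order $\omega^{-1}$. Fix $\Delta>0$, put $\beta=\Delta^2/2$, and take

$$b=\Delta\sin\theta(t),\qquad\theta(t)=\int_0^t\nu\,d\tau. \tag{9}$$

The frequency $\nu$ is even and has period $T=2\omega/\kappa+2$. Each period contains two *sweeps* of duration $\omega/\kappa$, on which $\dot\nu=\kappa$ and $\dot\nu=-\kappa$. They are joined by two *turns* of duration one, centred at $0$ and $T/2$, on which $\dot\nu$ interpolates linearly. We choose $\nu(0)\in[\omega,\omega+2\pi/T)$ so that $\theta(T)\in2\pi\mathbb Z$. Then $b$ is $T$-periodic, and $\omega\le\nu\le3\omega$ for large $\omega$.

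The static kink of Eq. (3) is $Y_0=(K,0)$, where

$$K(x)=\pi+2\arctan\frac{\sinh(\sqrt{1+\beta}\,x)}{\sqrt{1+\beta}} .$$

**Theorem 3.** *There are positive constants $\kappa,\gamma_0,\Gamma,\rho_0,C$, depending only on $\Delta$, such that the following holds whenever $\Gamma/\omega\le\gamma\le\gamma_0$.*

*(i) Equation (2) with the force (9) has a $T$-periodic solution $Y_*=(\phi_*,p_*)$ satisfying, for all $t$,*

$$\|Y_*-Y_0\|\le C\omega^{-1},\qquad\Big\|\phi_*-K+\frac\Delta\nu\cos\theta\,\sin K\Big\|_{H^1}\le C\omega^{-2}.$$

*(ii) If a solution satisfies $\rho=\|Y(t_0)-Y_*(t_0)\|\le\rho_0\gamma$, then there is a position $X(t)$, with $|X(t_0)|\le C\rho$, such that*

$$\|Y(\cdot+X(t),t)-Y_*(\cdot,t)\|+|\dot X(t)|\le C\rho\,e^{-\gamma(t-t_0)/24},\qquad t\ge t_0 .$$

### A. Asymptotic expansion

We regard $F$ as a function of $(\theta,Y)$ and put $A(\theta)=F'(\theta,Y_0)$. With

$$c=\cos K,\qquad L=-\partial_x^2+W''(K),\qquad j=\gamma bc+(b^2-\beta)\cos2K,$$

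this operator is

$$A(u,q)=\big(q+bcu,\ -Lu-\gamma q-bcq-ju\big).$$

We have $LK'=0$ and $K'>0$, and the essential spectrum of $L$ is $[1+\beta,\infty)$. Hence $\langle Lu,u\rangle\ge C^{-1}\|u\|_{H^1}^2$ for $u\perp K'$. In particular, $L$ is invertible on odd functions. The flow preserves oddness of $Y-Y_0$.

We seek an approximate solution

$$Y_a=Y_0+\frac{Z_1}\nu+\frac{Z_2}{\nu^2}+\frac{Z_3+\dot\nu Z_4}{\nu^3}.$$

The $Z_i$ are trigonometric polynomials in $\theta$ whose coefficients are odd and lie in every Sobolev space. Equating powers of $\nu$ gives

$$\partial_\theta Z_1=F(\theta,Y_0),\quad\partial_\theta Z_2=AZ_1,\quad\partial_\theta Z_3=AZ_2+\tfrac12F''(\theta,Y_0)[Z_1,Z_1],\quad\partial_\theta Z_4=Z_1 .$$

Since $b^2-\beta=-\beta\cos2\theta$, we may take

$$Z_1=-\Delta\cos\theta\,G(Y_0)-\tfrac\beta2\sin2\theta\,N(Y_0).$$

The operator $A$ contains only $1$, $\sin\theta$ and $\cos2\theta$, so $AZ_1$ has zero mean and the second equation is solvable.

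The mean of $A$ is $(u,q)\mapsto(q,-Lu-\gamma q)$, which is invertible on odd pairs. We can therefore choose the mean of $Z_2$ to make the third equation solvable. The fourth is solvable because $Z_1$ has zero mean.

The residual $\mathcal R=\dot Y_a-F(t,Y_a)$ is then $O(\omega^{-3})$ in $H^2\times H^1$, uniformly in $t$ and $\gamma\le1$.

### B. Small oscillations about the kink

The central estimate is the following. Put $e=(K',0)$.

**Lemma.** *The constants $\kappa,\gamma_0,\Gamma$ can be chosen so that the following holds for $\Gamma/\omega\le\gamma\le\gamma_0$. If $U=(u,q)$ solves*

$$\dot U=AU+\xi(t)e+\zeta(t)\partial_xU+f,\qquad\langle u,K'\rangle=0,$$

*with scalar functions $\xi$ and $\zeta$, then*

$$\|U(t)\|\le Ce^{-\gamma(t-s)/12}\|U(s)\|+C\int_s^te^{-\gamma(t-\tau)/12}\big(\|f\|+|\zeta|\,\|U\|\big)d\tau. \tag{10}$$

*The constant $C$ does not change when $\Gamma$ is increased.*

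The proof uses an energy whose Fourier weight decreases wherever the resonance is located at the given moment. Such weights go back to Alinhac's "ghost weight" and its Fourier versions in hydrodynamic stability [13]. We compute with $H^2\times H^1$ solutions; the cases of lower regularity used below follow by approximation.

The constraint gives

$$\xi=-\frac{\langle q+bcu,K'\rangle}{\|K'\|_2^2}+O(\|f\|+|\zeta|\|U\|).$$

We absorb the last term into $f$. In Steps 1–4 we take $f=\zeta=0$ and work within one sweep.

Two parameters, $0<\eta\le1/\pi$ and $R\ge1$, will appear. In these steps $C$ is independent of $\eta,R,\kappa$, while $C'$ may depend on them.

Call a term *negligible* if it is bounded by $C'\omega^{-1}\|U\|^2$, or is the time derivative of a quadratic form of that size. Write $\doteq$ for equality up to negligible terms. Call a quadratic form $\Psi$ *slow* if $|\Psi|+|\dot\Psi|\le C'\|U\|^2$. For slow $\Psi$ and $n\ne0$, the product $e^{in\theta}\Psi$ is negligible, as one sees by differentiating $e^{in\theta}\Psi/(in\nu)$.

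The forms $\langle gu,u\rangle$, $\langle gu,q\rangle$ and $\langle cu,K'\rangle\langle q,K'\rangle$ are slow whenever $g(x)$ has bounded derivatives of all orders.

*Step 1: the energy.* Put

$$E=\|q\|_2^2+\langle Lu,u\rangle+\gamma\langle u,q\rangle,\qquad r_\pm=q\mp u_x .$$

For small $\gamma_0$, $E$ is equivalent to $\|U\|^2$. We have $LK'=0$, and $\langle Lu,cu\rangle$ differs from $\langle cu_x,u_x\rangle$ by a slow form. Direct differentiation therefore gives

$$\dot E\doteq-\gamma E-\gamma\frac{\langle q,K'\rangle^2}{\|K'\|_2^2}-2b\langle cr_+,r_-\rangle. \tag{11}$$

Only the last term is resonant. With $D=-i\partial_x$, the two waves obey

$$\dot r_\pm=\mp iDr_\pm-bc\,r_\mp-\gamma q+g_\pm,\qquad\|g_\pm\|_{H^1}\le C\|U\|, \tag{12}$$

where $g_\pm=-(W''(K)+j\pm bc')u\mp\xi K''$.

*Step 2: Fourier multipliers.* Let $\iota=\operatorname{sign}\dot\nu$, and define

$$w_\pm=\big[(2k\mp\nu)^2+R^2\big]^{-1/2},\qquad w^2=w_+^2+w_-^2,$$

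$$m=\pi+\arctan\frac{2k-\nu}R-\arctan\frac{2k+\nu}R,\qquad h=1+\iota\eta m,\qquad M=(2k-\nu)\,w_+^2h .$$

The same letters denote the operators obtained by putting $k=D$. The symbols $m$ and $h$ are real and even, and

$$0<m<\pi,\qquad\dot m=-\dot\nu Rw^2,\qquad|M|\le C/R,\qquad|\partial_kM|\le Cw^2,\qquad|\dot M|\le C\kappa w^2 .$$

For $|k|\le\omega/4$, both $m$ and $|M|$ are at most $C'/\omega$. Consequently,

$$\|mg\|_2+\|Mg\|_2\le C'\omega^{-1}\|g\|_{H^1}. \tag{13}$$

Since $w(k)\le(1+2|k-k'|)w(k')$, we also have

$$|M(k)-M(k')|\le C(1+|k-k'|)^3w(k)w(k').$$

Let $d$ be either $c$ or $c'$. Each is a constant plus a Schwartz function, so Young's convolution inequality yields

$$\|w\,df\|_2\le C\|wf\|_2,\qquad|\langle[d,M]f,g\rangle|\le C\|wf\|_2\|wg\|_2. \tag{14}$$

We write $\mathcal D=\|wr_+\|_2^2+\|wr_-\|_2^2$.

*Step 3: the moving weight.* Put

$$B=\tfrac12\big(\langle mr_+,r_+\rangle+\langle mr_-,r_-\rangle\big).$$

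The transport terms in (12) do not contribute to $\dot B$, and the terms $g_\pm$ are negligible by (13). Adding (11), we obtain, up to negligible terms,

$$\frac d{dt}(E+\iota\eta B)\le-\gamma E-\tfrac12\eta\kappa R\,\mathcal D-2bI+C\eta\gamma\|U\|^2. \tag{15}$$

Here $I=\frac12\langle(ch+hc)r_+,r_-\rangle$, which is real.

*Step 4: cancellation of $I$.* Define

$$S=\tfrac12(cM+Mc),\qquad Q=2\Delta\operatorname{Re}\big(e^{i\theta}\langle Sr_+,r_-\rangle\big).$$

Then $|Q|\le C\|U\|^2/R$. With $\delta=2D-\nu$, Eqs. (12) and (13) give

$$\dot Q\doteq2\Delta\operatorname{Re}\,e^{i\theta}\Big[-\tfrac i2\langle(\delta S+S\delta)r_+,r_-\rangle+\langle\dot Sr_+,r_-\rangle-b\langle Scr_-,r_-\rangle-b\langle cSr_+,r_+\rangle\Big]+O\Big(\frac\gamma R\|U\|^2\Big).$$

Using $\delta M=h(1-R^2w_+^2)$ and $[\delta,c]=-2ic'$, we find

$$\tfrac12(\delta S+S\delta)=\tfrac12(ch+hc)-\tfrac{R^2}2\big(chw_+^2+hw_+^2c\big)-\tfrac i2[c',M].$$

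By (14), the first term in the brackets therefore contributes $2bI+O(R^2\mathcal D)$ to $\dot Q$. The second contributes $O(\kappa\mathcal D)$.

In the last two terms, (14) allows us to replace $Sc$ and $cS$ by the self-adjoint operator $cMc$, with error $O(\mathcal D)$. What remains is

$$-\Delta^2\sin2\theta\sum_\pm\langle cMc\,r_\pm,r_\pm\rangle .$$

The sum is slow, since $cMc$, its time derivative and its commutator with $D$ are bounded. This term is thus negligible, and

$$\dot Q\doteq2bI+O\big((R^2+\kappa)\mathcal D\big)+O\big(\gamma\|U\|^2/R\big). \tag{16}$$

Let $\Lambda$ be $E+\iota\eta B+Q$, corrected by the $O(\omega^{-1})$ forms whose derivatives were discarded. Equations (15) and (16) give

$$|\Lambda-E|\le\big[C(\eta+R^{-1})+C'\omega^{-1}\big]\|U\|^2,$$

$$\dot\Lambda\le-\gamma E+\big[C(R^2+\kappa)-\tfrac12\eta\kappa R\big]\mathcal D+\big[C(\eta+R^{-1})\gamma+C'\omega^{-1}\big]\|U\|^2 .$$

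Choose $\eta$ small, then $R\ge4C/\eta$ large, and then $\kappa\ge4CR/\eta$. The coefficient of $\mathcal D$ is now nonpositive. Finally take $\Gamma$ large, which also makes $\omega\ge\Gamma/\gamma_0$ large. We obtain

$$E/2\le\Lambda\le3E/2,\qquad\dot\Lambda\le-\gamma\Lambda/3 .$$

*Step 5: forcing and successive sweeps.* From now on $\eta,R,\kappa$ are fixed. The force $f$ adds at most $C\|U\|\|f\|$ to $\dot\Lambda$. The term $\zeta\partial_xU$ adds at most $C|\zeta|\|U\|^2$, because translations commute with the multipliers and only differentiate the smooth coefficient functions in $\Lambda$.

Thus (10) holds within each sweep, with rate $\gamma/6$ and some constant $C_1$. It also holds within each turn, after enlarging $C_1$, since turns have length one and $|\dot E|\le C\|U\|^2$ in the absence of forcing.

An interval $[s,t]$ meets at most $5+2\kappa(t-s)/\omega$ sweeps and turns, each of which costs a factor $C_1$. If $\Gamma\ge24\kappa\ln C_1$, their product is at most $C_1^5e^{\gamma(t-s)/12}$. This proves (10). ∎

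### C. Existence and stability

Let $\Pi(t,s)$ be the propagator of $\dot U=AU$ on odd pairs. Such pairs satisfy the constraint automatically, so the Lemma gives $\|\Pi(t,s)\|\le Ce^{-\gamma(t-s)/12}$.

To control one more derivative, put $\tilde U=\partial_xU-\alpha e$, with $\alpha=\langle u_x,K'\rangle/\|K'\|_2^2$. The Lemma applies to $\tilde U$ with

$$\xi=-\dot\alpha,\qquad\zeta=0,\qquad f=\alpha Ae+[\partial_x,A]U,\qquad\|f\|\le C\|U\|.$$

In the norm $\|U\|_\gamma=\|U\|+\gamma\|\partial_xU\|$, we conclude that

$$\|\Pi(t,s)\|_\gamma\le C\big(1+\gamma(t-s)\big)e^{-\gamma(t-s)/12}. \tag{17}$$

We seek $Y_*=Y_a+U$, where $U$ is odd, $T$-periodic, and solves

$$U(t)=\int_{-\infty}^t\Pi(t,s)\big[F(s,Y_a+U)-F(s,Y_a)-AU-\mathcal R\big]ds .$$

By (17), the integral operator has norm at most $C/\gamma$. The Sobolev product estimates hold in $\|\cdot\|_\gamma$ uniformly in $\gamma\le1$, and $Y_a-Y_0=O(\omega^{-1})$. The bracket therefore has Lipschitz constant $C/\omega$ on the ball $\sup_t\|U\|_\gamma\le1/\omega$.

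For large $\Gamma$ the map is a contraction of this ball. Its fixed point satisfies $\|U\|_\gamma\le C\omega^{-3}/\gamma$. This proves part (i), and also gives

$$\|\partial_xY_*-e\|\le C\omega^{-1}+C\omega^{-3}\gamma^{-2}\le C\omega^{-1}. \tag{18}$$

For part (ii), the implicit function theorem gives a decomposition

$$Y(\cdot+X(t),t)=Y_*+U,\qquad\langle u,K'\rangle=0,$$

valid as long as $U$ is small. Initially $|X(t_0)|+\|U(t_0)\|\le C\rho$. Differentiating the constraint gives $|\dot X|\le C\|U\|$.

The function $U$ satisfies the equation of the Lemma with $\xi=\zeta=\dot X$ and

$$f=F(t,Y_*+U)-F(t,Y_*)-AU+\dot X(\partial_xY_*-e).$$

By part (i) and (18),

$$\|f\|+|\zeta|\|U\|\le C\big(\omega^{-1}+\|U\|\big)\|U\|.$$

Put $n(t)=\sup_{t_0\le\tau\le t}e^{\gamma(\tau-t_0)/24}\|U(\tau)\|$. Then (10) gives

$$n\le C\rho+C\Gamma^{-1}n+C\gamma^{-1}n^2 .$$

For large $\Gamma$ and small $\rho_0$, continuity yields $n(t)\le C\rho$, with a larger $C$, for all $t\ge t_0$. This proves part (ii) for $H^2\times H^1$ perturbations. Continuous dependence on the data extends it to $\mathcal H$. ∎

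Increasing $\Gamma$ if necessary, we see that $Y_0$ itself lies in the basin of part (ii). The solution starting from the averaged kink remains odd, so $X=0$. It therefore stays within $C/\omega$ of that kink for all time.

The force (9) also satisfies the hypotheses of Theorem 2. It is odd, and hence has zero mean. Moreover, for $l=1,2$ and $0\le t\le T$, integration by parts gives

$$\int_0^te^{il\theta}d\tau=O(\omega^{-1}+\kappa T\omega^{-2})=O(\omega^{-1}).$$

Its rms frequency is comparable with $\omega$.

Finally, for any periodic force, an estimate of the form (ii) bounds the linearized flow about the kink, as one sees by differentiating with respect to the data. By Sec. III, no rapid periodic force with the same $\beta$ and rms frequency $O(\omega)$ can give such an estimate when $\gamma=o(\omega^{-1})$.

## V. CONCLUSIONS

We have shown that the double SG equation of Ref. [2] describes a rapid parametric force of any shape, with an error governed by the largest spectral amplitude of $b$. Without damping, the best uniform accuracy in the energy space is of order $\omega^{-1/2}$.

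On the infinite line, a single harmonic can sustain the averaged kink only if $\gamma\ge\Delta-o(1)$. Sweeping the frequency produces the same averaged potential and an exact, exponentially stable kink already for $\gamma\ge\Gamma/\omega$. The sum rules show that no rapid periodic force improves this order.

The constants in the two damping bounds have not been matched, and the basin of attraction we obtain has radius of order $\gamma$. All-time results at this damping for $\pi$-kinks, and for kinks moved by a dc bias, remain open.
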